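# Roitman's theorem with arbitrary modulus, and the unipotent part of the Chow group of 0-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binda, Cao, Kai and Sugiyama proved that the kernel $U(\bar X|D)$ of the map from the Chow group of 0-cycles with modulus to Suslin homology is $p$-primary torsion in characteristic $p$. We compute this group over an algebraically closed field when $\bar X\setminus D$ is normal: it is the unipotent radical of the Albanese variety with modulus. This follows from a Roitman theorem, including $p$-torsion, for divisors with arbitrary multiplicities. We also remove the resolution hypothesis from Geisser's Roitman theorem for normal varieties, and show that $U(\bar X|D)$ has finite exponent over every field of characteristic $p$.

## 1. Introduction

Let $\bar X$ be a proper scheme over a field $k$, let $D$ be an effective Cartier divisor, and put $X=\bar X\setminus|D|$. The Kerz–Saito group $\mathrm{CH}_0(\bar X|D)$ surjects onto the Suslin homology $H_0^S(X)$. Call the kernel $U(\bar X|D)$. The main theorem of [BCKS] says that $U(\bar X|D)$ is divisible in characteristic $0$ and $p$-primary torsion in characteristic $p$. The same paper shows, for $k$ algebraically closed and under regularity hypotheses, that each torsion class of order prime to $p$ comes from a torsion class on a curve.

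The best later results I know are the following. Here $k$ is algebraically closed, and in the first three items $\bar X$ is smooth and projective.

* Binda and Krishna [BK1] proved Roitman's theorem for $\mathrm{CH}_0(\bar X|D)$ for torsion **prime to the characteristic**.
* Krishna [Kr] included $p$-torsion when $D$ is **reduced**.
* Binda and Krishna [BK2, BK3] proved that $U(\bar X|D)=0$ for reduced $D$ in characteristic $p$. For reduced simple normal crossing divisors they proved this over any field.
* Extending Spieß–Szamuely [SS], Geisser [Ge] proved Roitman's theorem for the Suslin homology of normal varieties. His $p$-part **assumes resolution of singularities**. The assumption was removed for classes of smooth varieties, including open subsets of smooth projective ones, in [GK] and [BK3].

These results do not determine $U(\bar X|D)$, or the $p$-torsion of $\mathrm{CH}_0(\bar X|D)$, for non-reduced $D$ in characteristic $p$. To my knowledge this was open even for smooth projective surfaces.

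Write $M(\bar X|D)$ for the degree-zero part of $\mathrm{CH}_0(\bar X|D)$. A homomorphism $\rho$ from $M(\bar X|D)$ to the points of a commutative algebraic group is *regular* if $x\mapsto\rho([x]-[x_0])$ is a morphism on $X$.

**Theorem A.** *Let $k$ be algebraically closed of characteristic $p\ge0$. Let $\bar X$ be integral and proper, and let $D$ be any effective Cartier divisor such that $X$ is normal.*

1. *There is a universal regular homomorphism $\mathrm{alb}\colon M(\bar X|D)\to A(k)$, where $A=\mathrm{Alb}(\bar X|D)$ is a connected commutative algebraic group. It is surjective and its kernel is uniquely divisible. In particular*
$$\mathrm{CH}_0(\bar X|D)_{\rm tors}\xrightarrow{\ \sim\ }A(k)_{\rm tors}.$$
2. *Let $A_u$ be the unipotent radical of $A$. Then $A/A_u$ is Serre's semi-abelian Albanese variety $\mathrm{Alb}^S(X)$. If $p>0$, then*
$$\mathrm{alb}\colon U(\bar X|D)\xrightarrow{\ \sim\ }A_u(k).$$
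*If $p=0$, then $U(\bar X|D)$ is uniquely divisible.*
3. *If $p>0$ and $\dim X>0$, there is a single smooth projective curve $\varphi\colon\bar C\to\bar X$ such that $\mathrm{CH}_0(\bar C|\varphi^*D)_{\rm tors}\to\mathrm{CH}_0(\bar X|D)_{\rm tors}$ is surjective.*

**Corollary B.** *For every normal variety $X$ over an algebraically closed field, $H_0^S(X)_{\rm tors}\to\mathrm{Alb}^S(X)(k)_{\rm tors}$ is an isomorphism, including on $p$-torsion.*

**Theorem C.** *For every field $k$ of characteristic $p>0$, every proper $k$-scheme $\bar X$ and every $D$, the group $U(\bar X|D)$ is killed by a single power of $p$.*

Section 8 shows that the unique divisibility in Theorem A(2) can fail if $X$ is not normal or $k$ is not algebraically closed. For smooth $\bar X$, Albanese varieties with modulus were constructed in [Ru], with a slightly different modulus condition, and in [BK1].

The main difficulty is to show that the relations in $U(\bar X|D)$ form a *closed* subgroup of a unipotent group. For surfaces we prove this by letting the automorphisms of a large base field act on $\mathcal K_2$-cohomology (§§3–5). The use of $\mathcal K_2$ and logarithmic forms for Roitman's theorem goes back to Bloch and to Milne [Mi]. We then pass to higher dimension by a Lefschetz theorem (§6) and to normal varieties by alterations (§7). This order of reductions follows the class field theory of Kerz and Saito [KS2].

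## 2. Preliminaries

Until §8 the base field is algebraically closed, and varieties are integral.

### Algebraic groups

An *algebraic group* is smooth and commutative, and we identify it with its group of points. We use the following standard facts.

* A sum of closed connected subgroups is closed and connected, and equals a finite subsum.
* A connected group $H$ is an extension of a semi-abelian variety by its unipotent radical $H_u$.
* $H\otimes\mathbb Q/\mathbb Z=0$, since $H$ is an iterated extension of divisible groups and torsion groups.

A surjection of abelian groups whose kernel $N$ satisfies $N\otimes\mathbb Q/\mathbb Z=0$ is surjective on torsion. If such an $N$ is torsion-free, it is uniquely divisible.

A *$p$-morphism* $V\to W$ is a map on points that becomes a morphism after composition with a relative Frobenius $W\to W^{(p^r)}$. In characteristic $0$ it means a morphism. A bijective homomorphism of algebraic groups has a $p$-morphism as its inverse.

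**Lemma 2.1.** *Let $\pi\colon V'\to V$ be a proper surjection of varieties with $V$ normal. Let $g\colon V\to W$ be a map on points. If $g\pi$ is a $p$-morphism, so is $g$.*

*Proof.* We may assume that $g\pi$ is a morphism. The graph $Z$ of $g$ is the image of $(\pi,g\pi)$, so it is closed and proper over $V$. The map $Z\to V$ is bijective, hence finite and generically purely inseparable. As $V$ is normal, $Z\cong V$ in characteristic $0$, and $\mathcal O_Z^{p^r}\subset\mathcal O_V$ for some $r$ in characteristic $p$. ∎

We also use two facts about curves. Any two points of a variety lie in the image of a smooth connected curve. A morphism from such a curve lifts along any proper surjection after a finite cover of the curve.

### Cycles

A *curve in $(\bar X,D)$* is a finite morphism $\varphi\colon\bar C\to\bar X$ from a normal proper integral curve, with image not contained in $D$. Put $C=\varphi^{-1}(X)$. For an effective divisor $\mathfrak m$ on $\bar C$, let $G(\bar C,\mathfrak m)$ be the group of nonzero rational functions congruent to $1$ modulo $\mathfrak m$. By definition, $\mathrm{CH}_0(\bar X|D)$ is $Z_0(X)$ modulo the cycles $\varphi_*\mathrm{div}f$ with $f\in G(\bar C,\varphi^*D)$.

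The group $J_C=M(\bar C|\varphi^*D)$ is a generalized Jacobian. Its unipotent radical is
$$U_C=G(\bar C,(\varphi^*D)_{\rm red})/G(\bar C,\varphi^*D).$$
The images of the $J_C$ generate $M=M(\bar X|D)$. The images of the $U_C$ generate $U=U(\bar X|D)$, and this holds over any field [BCKS, Lemma 2.10].

By Rosenlicht's theorem [Se1], every morphism from $C$ to an algebraic group factors, up to translation, through a generalized Jacobian with modulus supported on $\bar C\setminus C$. For a semi-abelian target the reduced modulus suffices. Hence $X\to\mathrm{Alb}^S(X)$ induces a regular homomorphism on $M$. By the universal property of $J_C$, any regular homomorphism restricts to an algebraic homomorphism on each $J_C$.

**Lemma 2.2.** *Let $\rho\colon M\to G$ be regular. Let $N\subset M$ be generated by the images of homomorphisms $\theta_i\colon H_i\to M$, where the $H_i$ are connected algebraic groups and the $\rho\theta_i$ are algebraic. Then $\rho(N)$ is closed and connected, and $(N\cap\ker\rho)\otimes\mathbb Q/\mathbb Z=0$.*

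*Proof.* The group $\rho(N)$ is a sum of closed connected subgroups. The group $N\cap\ker\rho$ is the directed union of the images of the algebraic groups $\ker(H_{i_1}\times\dots\times H_{i_n}\to G)$. ∎

In particular, a surjective regular homomorphism is surjective on torsion. If it is also injective on torsion, its kernel is uniquely divisible. Our goal is therefore the following property.

> **(R)** Some regular homomorphism on $M(\bar X|D)$ is injective on torsion.

Call $(\bar X,D)$ an *snc pair* if $\bar X$ is smooth, projective and connected, and $E=D_{\rm red}$ has simple normal crossings.

**Lemma 2.3.** *(a) If the targets of the surjective regular homomorphisms have bounded dimension, then a universal regular homomorphism exists, and it is surjective.*

*(b) The dimensions are bounded if $p>0$ and (R) holds, or if $p=0$ and the pair is snc.*

*Proof.* (a) This is Serre's argument [Se2]. Any two surjective regular homomorphisms are dominated by a third, obtained from the image in the product. Choose $M\to G$ with $n=\dim G$ maximal. If $\rho'\colon M\to G'$ is surjective and dominates it, then $G'\to G$ is an isogeny.

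Consider the maps $X^{2m}\to G'$ given by $\sum_{i=1}^m\rho'([x_i]-[x_i'])$. The closures of their images are irreducible, and increase strictly with $m$ until they equal $G'$. So $X^{2n}\to G'$ is dominant, and $k(G)\subset k(G')\subset k(X^{2n})$. The algebraic closure of $k(G)$ in $k(X^{2n})$ is finite over $k(G)$, so the degree of $G'\to G$ is bounded. A $G'$ of maximal degree is universal.

(b) Let $p>0$, and let $M\to G$ be regular, surjective and injective on torsion. If a surjective regular $M\to G'$ dominates it, then $\ker(G'\to G)$ has no torsion, since $M\to G'$ is surjective on torsion. A nonzero algebraic group in characteristic $p$ has torsion, so $\dim G'=\dim G$.

Let $p=0$, and let $M\to G$ be regular and surjective. Invariant 1-forms on $G$ pull back injectively to $X$, because $X^{2m}\to G$ is dominant for large $m$. On each curve they come from $J_C$, so their poles are bounded by $\varphi^*D$ [Se1, V.10]. Testing on curves through general points of $D$ in general directions shows that they lie in $H^0(\bar X,\Omega^1(D))$. This space has finite dimension. ∎

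### Quoted theorems

Let $(\bar X,D)$ be an snc pair.

**(T1)** [BK3, Theorem 1.1(1)] Over any field, $\mathrm{CH}_0(\bar X|E)=H_0^S(X)$.

Thus $U=\ker(M(\bar X|D)\to M(\bar X|E))$. In characteristic $p$ it follows that $U$ is killed by any power $q$ of $p$ with $qE\ge D$, since $(1+a)^q=1+a^q$.

**(T2)** [Kr, Theorem 1.2 and Corollary 1.4; BK3, Theorem 1.4] The map $M(\bar X|E)\to\mathrm{Alb}^S(X)$ is bijective on torsion. The map $M(\bar X|D)\to M(\bar X|E)$ is bijective on torsion of order invertible in $k$.

In particular, (R) holds for snc pairs in characteristic $0$.

Let $\mathrm{fil}_DH^1(X)\subset H^1_{\text{ét}}(X,\mathbb Q/\mathbb Z)$ consist of the characters whose Artin conductor is at most $\varphi^*D$ on the normalized completion $\varphi\colon\bar C\to\bar X$ of every integral curve in $X$.

**(T3)** [KS1, Theorem 1.1] Let $\bar Y\subset\bar X$ be a smooth hypersurface section of sufficiently large degree, transversal to the strata of $E$. Then $\mathrm{fil}_DH^1(X)\to\mathrm{fil}_{D|_{\bar Y}}H^1(\bar Y\cap X)$ is bijective if $\dim X\ge3$, and injective if $\dim X=2$.

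We also need one direction of geometric class field theory.

**(T4)** [Se1; Ta, Theorem 1.1] An étale isogeny onto a generalized Jacobian of modulus $\mathfrak m$ pulls back to a covering of the curve with conductor at most $\mathfrak m$.

## 3. Automorphisms of a large field

In §§3–6, $k$ has characteristic $p>0$. We work over an algebraically closed extension $L$ of infinite transcendence degree over $k$.

A *small field* is an algebraically closed field $F$ with $k\subset F\subset L$ and finite transcendence degree over $k$. Put $\Gamma_F=\mathrm{Aut}(L/F)$. Any finite collection of $L$-varieties and morphisms is defined over a small field. For a variety over $F$, the group $\Gamma_F$ permutes the $F$-generic $L$-points transitively, and closed $\Gamma_F$-stable subsets are defined over $F$.

**Lemma 3.1.** *Let $W$ be an algebraic group over $F$, and let $g\colon V(L)\to W(L)$ be $\Gamma_F$-equivariant. Then $g$ is a $p$-morphism defined over $F$ in each of the following cases.*

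*(a) $V$ is an algebraic group over $F$ and $g$ is a homomorphism.*

*(b) $V$ is a normal $F$-variety, and $gc$ is a $p$-morphism for every morphism $c$ from a smooth connected $L$-curve to $V_L$.*

*Proof.* In (a) we may assume that $V$ is connected. Let $x$ be an $F$-generic point of $V$. Then $g(x)$ is fixed by $\mathrm{Aut}(L/F(x))$, so it is rational over the perfect closure of $F(x)$. After composing $g$ with a Frobenius, we have $g(x)=h(x)$ for a rational map $h$ over $F$. By equivariance, $g=h$ at all $F$-generic points.

(a) The rational map $h$ is generically additive, so it extends to a homomorphism. This homomorphism equals $g$, because the generic points generate $V(L)$.

(b) Let $\bar W$ be a compactification of $W$, and let $Z\subset V\times\bar W$ be the closure of the graph of $h$. Given $(v,w)\in Z(L)$, choose a smooth connected curve $B\to Z_L$ through $(v,w)$ and an $F$-generic point of $Z$. Infinitely many points of $B$ map to $F$-generic points of $Z$: this holds for all points that are generic over a small field of definition of $B\to Z_L$.

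The $p$-morphisms $g\circ\mathrm{pr}_1$ and $\mathrm{pr}_2$ from $B$ to $\bar W$ agree at these points, hence everywhere. So $w=g(v)$. As $Z\to V$ is proper and surjective, Lemma 2.1 applies. ∎

Call a $\Gamma_F$-module *algebraic* if it is isomorphic to $H(L)$ for a possibly disconnected algebraic group $H$ over $F$. Call it *filtered* if it has a finite filtration by submodules with algebraic quotients.

**Lemma 3.2.** *(a) Filtered modules are closed under extensions, and under kernels and cokernels of $\Gamma_F$-maps. A finite submodule of a filtered module is filtered.*

*(b) For each filtered module $V$ there is an integer $b$ with the following property. If $F'\supset F$ is small, $H$ is an algebraic group over $F'$, and $\theta\colon H(L)\to V$ is a $\Gamma_{F'}$-homomorphism, then $\ker\theta$ is closed of codimension at most $b$.*

*Proof.* (a) Extensions are clear. By Lemma 3.1(a), a map between algebraic modules has algebraic kernel and cokernel. Let $f\colon V\to W$ be a map of filtered modules.

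Suppose first that $W$ is algebraic. Let $V_1$ be the first step of the filtration of $V$, and consider $\bar f\colon V/V_1\to W/f(V_1)$. Then $\operatorname{coker}f=\operatorname{coker}\bar f$, and $\ker f$ is an extension of $\ker\bar f$ by $\ker(f|_{V_1})$. Induction on the length of the filtration of $V$ settles this case.

In general, choose $W'\subset W$ with a shorter filtration and with $W/W'$ algebraic. By the first case, $V'=f^{-1}(W')$ is filtered. The restriction $f'\colon V'\to W'$ has the same kernel as $f$, and there is an exact sequence
$$0\to\operatorname{coker}f'\to\operatorname{coker}f\to\operatorname{coker}(V\to W/W')\to0.$$
We conclude by induction on the length of the filtration of $W$.

The graded pieces of a finite submodule are finite $\Gamma_F$-stable subgroups of algebraic groups, so they are algebraic.

(b) Let $(V_i)$ be the filtration. If $\theta^{-1}(V_i)$ is closed, then Lemma 3.1(a) applies to $\theta^{-1}(V_i)\to V_i/V_{i-1}$. So $\theta^{-1}(V_{i-1})$ is closed in $\theta^{-1}(V_i)$, of codimension at most $\dim V_i/V_{i-1}$. Use descending induction on $i$. ∎

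## 4. A criterion for (R)

For an snc pair over $L$, consider the following property.

> **(U)** There is an injective homomorphism from $U(\bar X|D)$ to an algebraic group $P$ such that $U_C\to P$ is a $p$-morphism for every curve $C$.

**Proposition 4.1.** *(U) implies (R). If the pair is defined over $k$, the regular homomorphism in (R) can be chosen to be defined over $k$.*

*Proof.* Let $\alpha\colon M\to G=\mathrm{Alb}^S(X)$ be the natural map, and let $q$ be a power of $p$ killing $U$. By (T1), (T2) and Lemma 2.2, the group $(\ker\alpha)/U$ is uniquely divisible. Put $T=q\ker\alpha$. Multiplication by $q$ identifies $(\ker\alpha)/U$ with $T$. Hence $T$ is uniquely divisible and $\ker\alpha=U\oplus T$. We obtain an exact sequence
$$0\to U\to M/T\to G\to0.$$

Let $J$ be a finite product of Jacobians $J_C$. We claim that $\theta\colon J\to M/T$ has closed kernel. Let $H$ be the reduced identity component of $\ker(J\to G)$. It contains $J_u$, and $H/J_u$ is semi-abelian, so $H=J_u+qH$. Since $\theta(H)\subset U$, we have $\theta(qH)=0$. Therefore
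$$H\cap\ker\theta=qH+(J_u\cap\ker\theta).$$
This group is closed by (U). It has finite index in $\ker\theta$, which proves the claim.

By (U), finitely many $U_C$ generate $U$. Also, finitely many $J_C$ generate $G$. So we can choose $J$ with $\theta$ surjective. Put $A=J/\ker\theta$. We get a surjection $\rho\colon M\to M/T\cong A$ with torsion-free kernel $T$. It remains to show that $\rho$ is regular up to Frobenius.

Choose a small field $F$ over which the pair, a base point, the chosen curves and $\ker\theta$ are defined. The subgroup $\ker\alpha$ is the common kernel of all regular homomorphisms to semi-abelian varieties. So $\ker\alpha$ and $T$ are $\Gamma_F$-stable, and $\rho$ is $\Gamma_F$-equivariant.

Any further curve $C$ is defined over a larger small field, so $J_C\to A$ is a $p$-morphism by Lemma 3.1(a). By Lemma 3.1(b), the map $x\mapsto\rho([x]-[x_0])$ is then a $p$-morphism over $F$. Composing with a Frobenius gives (R).

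Suppose the pair is defined over $k$, and take $x_0\in X(k)$. The Jacobians of curves defined over $k$ generate a closed subgroup of $A$ containing the image of $X(k)$. As $X(k)$ is dense, this subgroup is $A$. We may therefore take the curves defining $J$ over $k$. Then $\ker\theta$ is closed and $\Gamma_k$-stable, hence defined over $k$, and the argument applies with $F=k$. ∎

## 5. Surfaces

Let $(\bar X,D)$ be an snc pair of dimension $2$ over $L$. Sheaves and cohomology are for the Nisnevich topology on $\bar X$, unless marked étale.

Let $\mathcal K=\mathcal K_2$. All residue fields are infinite, so Milnor's and Quillen's $K_2$ agree. For an effective divisor $B$ with support $E$, define:

* $\mathcal K(B)=\ker(\mathcal K\to\mathcal K_{2,B})$. It is locally generated by the symbols $\{1+a,u\}$ with $a\in\mathcal O(-B)$ and with $1+a$ and $u$ units.
* $\mathcal K[B]$, the sheaf of Rülling and Saito [RS]. It is generated by the same symbols, with $u$ only required to be a unit away from $E$.

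We quote three more results.

**(T5)** [BKS, Theorem 1.1] The cycle class map $\mathrm{CH}_0(\bar X|B)\to H^2(\mathcal K(B))$ is an isomorphism.

This map sends a point $x$ to the image of the canonical generator of $H^2_x(\mathcal K)=\mathbb Z$. It is therefore compatible with changes of $B$ and with field automorphisms.

**(T6)** [RS, Proposition 2.15 and Theorem 2.19] Let $E_\nu$ be a component of $E$ whose multiplicity in $B$ has $p$-adic valuation $s$. The map
$$\Omega^1_{\bar X}(\log E)(-B)|_{E_\nu}\to\mathcal K[B]/\mathcal K[B+E_\nu],\qquad a\,d\log u\mapsto\{1+a,u\},$$
is surjective. Its kernel is the $(s+1)$-st sheaf of higher boundaries, defined by iterating the inverse Cartier operator. We only use that this kernel is a coherent $\mathcal O_{E_\nu}^{p^{s+1}}$-submodule.

**(T7)** (Suslin, Bloch–Gabber–Kato; see [GL, §8]) On a smooth variety over a perfect field of characteristic $p$, the sheaf $\mathcal K_2$ has no $p$-torsion, and $d\log$ identifies $\mathcal K_2/p$ with the restriction of the étale sheaf $\Omega^2_{\log}$. In particular, $\mathcal K_2$ is uniquely $p$-divisible on a smooth curve.

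**Lemma 5.1.** *(a) We have $\mathcal K[B+E]\subset\mathcal K(B)\subset\mathcal K[B]\subset\mathcal K$. Away from the nodes of $E$, we have $\mathcal K(E)=\mathcal K[E]$.*

*(b) The group $H^1(\mathcal K[E])/p$ is finite.*

*Proof.* (a) Let $t$ be a local equation of a component of $E$. Then $\{1-bt,t\}$ is the Dennis–Stein symbol $\langle b,t\rangle$ of the local ring [We, III.5]. These symbols are functorial and vanish when either entry is zero. This gives the inclusions. It also shows that $\mathcal K[E]$ restricts to zero on each component of $E$, which gives the last assertion.

(b) We first show that $\mathcal K/\mathcal K[E]$ is uniquely $p$-divisible. Away from the nodes it equals $\mathcal K_{2,E}$, and (T7) applies.

At a node, the local ring $R$ is the henselization of $L[x,y]$ at the origin, and $E=\{xy=0\}$. Let $R_1,R_2\subset R$ be the henselizations of $L[x]$ and $L[y]$. Every unit of $R$ has the form $c(1+s)(1+t)v$, with $c\in L^\times$, $s\in xR_1$, $t\in yR_2$ and $v\in1+xyR$. For $s\ne0$ the Steinberg relation gives
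$$\{1+s,1+t\}=-\Big\{1+\frac{st}{1+s},\,-s(1+t)\Big\}.$$
This lies in $\mathcal K[E]$, since $s$ is a unit times a power of $x$.

Hence $K_2(R_1)\oplus\ker(K_2(R_2)\to K_2(L))$ surjects onto the stalk of $\mathcal K/\mathcal K[E]$. Reducing modulo $y$ and modulo $x$ shows that this map is injective. Its source is a direct summand of $K_2(R_1)\oplus K_2(R_2)$, so it is uniquely $p$-divisible by (T7).

It follows that $\mathcal K[E]/p=\mathcal K/p$. Since $\mathcal K[E]$ has no $p$-torsion, (T7) gives injections
$$H^1(\mathcal K[E])/p\hookrightarrow H^1(\mathcal K/p)\hookrightarrow H^1_{\text{ét}}(\Omega^2_{\log}).$$
The last group is finite. Indeed, there is an exact sequence of étale sheaves
$$0\to\Omega^2_{\log}\to\Omega^2\xrightarrow{1-\mathsf C}\Omega^2\to0,$$
where $\mathsf C$ is the Cartier operator. As $\mathsf C$ is $p^{-1}$-linear, $1-\mathsf C$ is surjective with finite kernel on each finite-dimensional space $H^i(\Omega^2)$. ∎

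**Proposition 5.2.** *Every snc pair of dimension $2$ over $L$ satisfies (U), and hence (R).*

*Proof.* Put $D'=D+E$ and $\mathcal Q=\mathcal K[E]/\mathcal K[D']$. Define
$$V=\ker\big(H^2(\mathcal K[D'])\to H^2(\mathcal K[E])\big)=\operatorname{coker}\big(H^1(\mathcal K[E])\to H^1(\mathcal Q)\big).$$

*Step 1: $V$ is filtered.* By (T6), $\mathcal Q$ has a finite filtration whose quotients are coherent sheaves on Frobenius twists of the $E_\nu$. Choose a small field $F$ over which the pair and the kernels in (T6) are defined. The maps in (T6) are $\Gamma_F$-equivariant. So each cohomology group of each quotient has the form $W\otimes_FL$, with $W$ a finite-dimensional $F$-vector space, and is an algebraic module.

By the long exact sequences and Lemma 3.2(a), $H^1(\mathcal Q)$ is filtered. It is killed by a power of $p$, so the image of $H^1(\mathcal K[E])$ in it is finite by Lemma 5.1(b). By Lemma 3.2(a) again, $V$ is filtered.

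*Step 2: comparison with cycles.* By Lemma 5.1(a), $H^2(\mathcal K(E))=H^2(\mathcal K[E])$. The map $H^2(\mathcal K(D'))\to H^2(\mathcal K[D'])$ is onto, because the quotient sheaf is supported on a curve. Using (T1), (T5) and $\mathcal K[D']\subset\mathcal K(D)$, we factor the natural surjection on unipotent parts as
$$U(\bar X|D')\twoheadrightarrow V\twoheadrightarrow U(\bar X|D).$$
Both maps are $\Gamma_F$-equivariant.

*Step 3: $V$ is an algebraic group.* Write $U'_C$ for the analogue of $U_C$ with modulus $D'$. The images of these connected groups generate $V$. For each finite product $Q$ of them, Lemma 3.2(b) shows that $\ker(Q\to V)$ is closed, with codimension bounded independently of $Q$.

Choose $Q$ maximizing this codimension, and put $P'=Q/\ker(Q\to V)$. For any curve $C$, the map
$$P'\to(Q\times U'_C)/\ker(Q\times U'_C\to V)$$
is an injection between connected groups of the same dimension, so it is bijective. Hence $V=P'(L)$, and every $U'_C\to P'$ is a $p$-morphism.

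*Step 4: passage to $D$.* By the definition of the Chow groups, the kernel of $U(\bar X|D')\to U(\bar X|D)$ is generated by the images of the connected groups
$$\ker(U'_C\to U_C)=G(\bar C,\varphi^*D)/G(\bar C,\varphi^*D').$$
Their images generate a closed subgroup of $P'$. The quotient $P$ of $P'$ by this subgroup satisfies (U). ∎

## 6. Higher dimension

Let $(\bar X,D)$ be an snc pair of positive dimension over $L$.

**Lemma 6.1.** *Let $\varphi_i\colon\bar C_i\to\bar X$ be finitely many curves, and let $\Sigma\subset X$ be finite. There are a morphism $\sigma\colon\bar S\to\bar X$, with $(\bar S,\sigma^*D)$ an snc pair of dimension $2$, and lifts $\psi_i\colon\bar C_i\to\bar S$ of the $\varphi_i$, such that:*

*(i) points of $\bigcup\psi_i(\bar C_i)$ lying over the same point of $\Sigma$ have the same class in $\mathrm{CH}_0(\bar S|\sigma^*D)$;*

*(ii) $\mathrm{fil}_{\sigma^*D}H^1(S)\subset\sigma^*\mathrm{fil}_DH^1(X)$, where $S=\sigma^{-1}(X)$.*

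*Proof.* Embed $\bigsqcup\bar C_i$ in $\mathbb P^3$, and thus in $\bar X\times\mathbb P^3$. For each $x\in\Sigma$, choose by interpolation a smooth rational curve $R_x\subset\{x\}\times\mathbb P^3$ through all points of $\bigsqcup\bar C_i$ over $x$. Let $Z$ be the union of the $\bar C_i$ and the $R_x$. At each point, $Z$ has at most two branches, and they are smooth. So its embedding dimension is at most $2$. It is smooth near the boundary $E\times\mathbb P^3$.

Repeatedly blow up the points where the strict transform of $Z$ meets the boundary, adding the exceptional divisors to the boundary. Each blow-up lowers by one the contact order with each old boundary component through the point, and the contact order with the new component is one. So eventually $Z$ meets the boundary transversally at smooth points. The complement of the boundary is still $X\times\mathbb P^3$.

In a smooth projective ambient variety of dimension at least $3$, a general hypersurface section of large degree containing $Z$ is smooth [AK, Theorem 7] and connected. It is transversal to the boundary strata away from $Z$ by Bertini's theorem. It is transversal at points of $Z$ because it contains the tangent line of $Z$. Cut by such hypersurfaces until a surface $\bar S\supset Z$ remains.

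Property (i) holds because the rational curves $R_x$ lie in $S$. By (T3), a character in $\mathrm{fil}_{\sigma^*D}H^1(S)$ extends to $X\times\mathbb P^3$, with conductor bounded by the pull-back of $D$. As $\mathbb P^3$ is proper and simply connected, the extension comes from $X$. Testing on curves in $X\times\{\mathrm{pt}\}$ gives (ii). ∎

The next lemma holds over any algebraically closed field of characteristic $p$.

**Lemma 6.2.** *Let $(\bar Y,D_Y)$ be an snc pair. Let $\rho\colon M(\bar Y|D_Y)\to A$ be regular, surjective and injective on torsion. Let $C$ be a curve in the pair such that $\mathrm{fil}_{D_Y}H^1(Y)\to H^1_{\text{ét}}(C,\mathbb Q/\mathbb Z)$ is injective. Then $J_C\to A$ is surjective with connected kernel.*

*Proof.* Suppose not. Then $J_C\to A$ factors through an étale isogeny $\beta\colon A'\to A$ of prime degree, with $A'$ connected. There are two cases.

* If $J_C\to A$ is onto with disconnected kernel, divide $J_C$ by an open subgroup scheme of prime index in the kernel.
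* If it is not onto, its cokernel has a quotient, with connected kernel, that is $\mathbb G_a$, $\mathbb G_m$ or a nonzero abelian variety. Pull back a connected étale isogeny of prime degree from that quotient. For $\mathbb G_a$, use the Artin–Schreier isogeny.

Let $g\colon Y\to A$ be the morphism attached to $\rho$, with base point on $C$. Let $\chi$ be the character of the covering $g^*\beta$. By (T4), $\chi\in\mathrm{fil}_{D_Y}H^1(Y)$. It vanishes on $C$, so $\chi=0$. Hence $g$ lifts to a morphism $g'\colon Y\to A'$.

For any curve $\varphi\colon\bar C'\to\bar Y$, the map $g'\varphi$ factors through a generalized Jacobian $J'$ whose modulus is at least $\varphi^*D_Y$ and has the same support. The kernel of $J'\to J_{C'}$ is connected and maps into the finite group $\ker\beta$, so it maps to zero. Thus $g'$ induces a regular homomorphism $\rho'$ with $\beta\rho'=\rho$.

The image of $\rho'$ is closed and has full dimension. So $\rho'$ is surjective, and hence surjective on torsion. Some torsion class therefore maps to a nonzero element of $\ker\beta$. This contradicts the injectivity of $\rho$ on torsion. ∎

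**Proposition 6.3.** *Every snc pair over $L$ satisfies (U).*

*Proof.* By repeated use of (T3), choose a smooth curve $\varphi_0\colon\bar C_0\hookrightarrow\bar X$ such that $\mathrm{fil}_DH^1(X)$ injects into $H^1_{\text{ét}}(C_0,\mathbb Q/\mathbb Z)$. Put $J_0=J_{C_0}$.

Consider all surfaces $\bar S$ obtained from Lemma 6.1 for collections of curves containing $C_0$. For each of them, Proposition 5.2 gives a surjective regular homomorphism
$$\rho_S\colon M_S=M(\bar S|\sigma^*D)\to A_S$$
that is bijective on torsion. By Lemma 6.1(ii) and Lemma 6.2, the map $J_0\to A_S$ is surjective with *connected* kernel $K_S$.

Consequently $K=\sum_SK_S$ is a closed subgroup of $J_0$, and it is the sum of finitely many $K_S$. We claim that
$$\ker\big((J_0)_{\rm tors}\to M\big)=K_{\rm tors}.\tag{$*$}$$

The group $(K_S)_{\rm tors}$ dies in $M_S$, hence in $M$. These groups generate $K_{\rm tors}$, because a finite product of the $K_S$ surjects onto $K$. This proves one inclusion.

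Conversely, let $j\in J_0$ die in $M$, and represent it by a cycle $z$ on $C_0$. Then $\varphi_{0*}z=\sum_{i\ge1}\varphi_{i*}\mathrm{div}f_i$ in $Z_0(X)$, with $f_i\in G(\bar C_i,\varphi_i^*D)$. Apply Lemma 6.1 to all these curves, taking for $\Sigma$ the image of the supports of $z$ and the $\mathrm{div}f_i$. The cycle $\psi_{0*}z-\sum\psi_{i*}\mathrm{div}f_i$ has degree zero over each point of $\Sigma$. By Lemma 6.1(i) it vanishes in $M_S$. Hence $j\in K_S$, which proves $(*)$.

Put $P=J_0/K$. By $(*)$, the map $\varphi_{0*}$ identifies $P_{\rm tors}=(J_0)_{\rm tors}/K_{\rm tors}$ with a subgroup of $M$.

Given a curve $C$, choose one of our surfaces to which it lifts. The image in $M_S$ of any $u\in U_C$ is torsion. Since $(J_0)_{\rm tors}\to(A_S)_{\rm tors}\cong(M_S)_{\rm tors}$ is onto, that image comes from $(J_0)_{\rm tors}$. So the image of $u$ in $M$ lies in $P_{\rm tors}$. The resulting map $U_C\to P$ is the composite of $p$-morphisms
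$$U_C\to A_S\to J_0/K_S\to P.$$
Since the $U_C$ generate $U$, this proves (U). ∎

**Corollary 6.4.** *Every snc pair over an algebraically closed field $k$ satisfies (R).*

*Proof.* In characteristic $0$ this is (T2). In characteristic $p$, Propositions 6.3 and 4.1 give a regular homomorphism on $M(\bar X_L|D_L)$ that is injective on torsion and defined over $k$. The map $M(\bar X|D)\to M(\bar X_L|D_L)$ is injective [BCKS, Corollary 2.15], so (R) holds over $k$. ∎

## 7. Normal varieties

Let $(\bar X,D)$ be as in Theorem A, in any characteristic, with $\dim X>0$. By de Jong [dJ, Theorem 4.1], there is an alteration $\pi\colon\bar Y\to\bar X$ such that $(\bar Y,D_Y=\pi^*D)$ is an snc pair. Put $Y=\pi^{-1}(X)$ and $M_Y=M(\bar Y|D_Y)$. The map $\pi_*\colon M_Y\to M$ is surjective. Let $N$ be its kernel.

A *family* is an expression $w(b)=\sum n_j[y_j(b)]$, where $n_j\in\mathbb Z$ and the $y_j\colon B\to Y$ are morphisms from a smooth connected curve. The induced map $Z_0(B)^0\to M_Y$ factors through the generalized Jacobian of any modulus with support $\bar B\setminus B$ that dominates all the $y_j^*D_Y$. Its composite with a regular homomorphism is algebraic.

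Let $N^0$ be the sum of those images $w(Z_0(B)^0)$ that lie in $N$. Lemma 2.2 applies to $N^0$.

**Lemma 7.1.** *The group $N/N^0$ is finite.*

This plays the role of Geisser's finiteness statement for the components of a hypercover [Ge].

*Proof.* We first lift the relations on $X$. Let $\varphi\colon\bar C\to\bar X$ be a curve, and let $f\in G(\bar C,\varphi^*D)$ be nonconstant. View $f$ as a map to $\mathbb P^1$. Then $f^{-1}(\mathbb P^1\setminus\{1\})\subset C$.

Let $t\colon B\to\mathbb P^1\setminus\{1\}$ be the normalization in a normal closure of $k(C)/k(f)$. The embeddings of $k(C)$, repeated according to the inseparable degree, give morphisms $c_j\colon B\to C$ with $f^*[t(b)]=\sum_j[c_j(b)]$. After a finite cover of $B$, each $\varphi c_j$ lifts to some $y_j\colon B\to Y$. Put $w=\sum_j[y_j]$.

For $a\in k\setminus\{1\}$ we have
$$f^*[a]-f^*[\infty]=\mathrm{div}\frac{f-a}{1-a},\qquad\frac{f-a}{1-a}\in G(\bar C,\varphi^*D).$$
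So $w(Z_0(B)^0)\subset N$. Moreover $\varphi_*\mathrm{div}f=\pi_*(w(b_0)-w(b_\infty))$ as cycles, where $b_0$ and $b_\infty$ lie over $0$ and $\infty$.

Thus every relation on $X$ is the push-forward of a cycle whose class lies in $N^0$. It follows that $N/N^0$ is generated by the classes $[y]-[y']$ with $\pi(y)=\pi(y')$.

Let $Y\to Y_1\to X$ be the Stein factorization. Two points in a fibre of $Y\to Y_1$ are joined by a chain of curves in that fibre, so they are congruent modulo $N^0$.

Let $r\colon Y_2\to Y_1$ be the normalization in a normal closure of $k(Y)/k(X)$. Since $X$ is normal, the finite group $\Delta=\mathrm{Aut}(Y_2/X)$ acts transitively on the fibres of $Y_2\to X$. For $v\in Y_2$, let $\lambda(v)\in\mathrm{CH}_0(\bar Y|D_Y)/N^0$ be the class of any point of $Y$ over $r(v)$.

For $\delta\in\Delta$, the element $\epsilon(\delta)=\lambda(\delta v)-\lambda(v)$ does not depend on $v$. To see this, join two given points by a curve $u\colon B\to Y_2$. After a finite cover, lift $r\delta u$ and $ru$ to $y_1,y_2\colon B\to Y$. The family $[y_1]-[y_2]$ pushes forward to zero, so it is constant modulo $N^0$.

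Hence $\epsilon\colon\Delta\to N/N^0$ is a homomorphism. By transitivity its image contains the generators $[y]-[y']$, so it is surjective. ∎

**Proof of Theorem A(1).** By Corollary 6.4 and Lemmas 2.2 and 2.3, there is a universal regular homomorphism $\rho_Y\colon M_Y\to A_Y$, and its kernel $T_Y$ is uniquely divisible.

By Lemma 2.2, $\rho_Y(N^0)$ is closed and $N^0\cap T_Y$ is uniquely divisible. By Lemma 7.1, $\rho_Y(N)$ is then closed. The divisible group $N^0\cap T_Y$ is a direct summand of finite index in the torsion-free group $N\cap T_Y$, so these two groups are equal. Therefore
$$\rho\colon M=M_Y/N\to A_Y/\rho_Y(N)$$
has the uniquely divisible kernel $T_Y/(N\cap T_Y)$.

The map $x\mapsto\rho([x]-[x_0])$ becomes a morphism after composition with $Y\to X$. By Lemma 2.1 it is a $p$-morphism. After composing with a Frobenius if $p>0$, we obtain (R) for $(\bar X,D)$.

The target of any surjective regular homomorphism on $M$ is a quotient of $A_Y$. So a universal one, $\mathrm{alb}\colon M\to A$, exists by Lemma 2.3(a). It is injective on torsion by (R). By Lemma 2.2, it is surjective on torsion and its kernel $T$ is uniquely divisible. ∎

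**Proof of Theorem A(2).** The subgroup $\mathrm{alb}(U)$ is generated by the images of the $U_C$, so it is closed, connected and unipotent. The quotient $A/\mathrm{alb}(U)$ is generated by images of the semi-abelian varieties $J_C/U_C$, so it is semi-abelian. Hence $\mathrm{alb}(U)=A_u$.

Every morphism from $X$ to a semi-abelian variety induces a regular homomorphism. So $A/A_u$ has the universal property of $\mathrm{Alb}^S(X)$.

In the exact sequence
$$0\to U\cap T\to U\to A_u\to0,$$
the left term is uniquely divisible by Lemma 2.2. If $p>0$, it is also torsion, hence zero. If $p=0$, then $A_u$ is a vector group, so $U$ is uniquely divisible. ∎

**Proof of Theorem A(3).** By (T3), a general complete intersection curve $\bar C\subset\bar Y$ of sufficiently large degrees satisfies the hypothesis of Lemma 6.2. It is not contracted by $\pi$. The composite $J_C\to A_Y\to A$ is then surjective, hence surjective on torsion. Now apply part (1). ∎

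**Proof of Corollary B.** Compactify $X$ by Nagata's theorem, and blow up the boundary to make it a Cartier divisor $D$. The surjection $H_0^S(X)^0=M/U\to A/A_u$ has kernel $T/(U\cap T)$, which is uniquely divisible. ∎

## 8. Arbitrary fields

**Proof of Theorem C.** The group $U$ is $p$-primary torsion by [BCKS], so it suffices to show that its exponent is finite. We use induction on dimension. Since $U$ is generated by the images of the $U_C$, we may assume that $\bar X$ is integral.

Apply de Jong's theorem to a component of $\bar X_{\bar k}$, and descend to a finite extension $k'/k$. This gives a proper, surjective, generically finite morphism $\pi\colon\bar Y\to\bar X$ such that $(\bar Y,\pi^*D)$ is an snc pair over $k'$. By (T1), some integer $q>0$ kills $U(\bar Y|\pi^*D)$. Let $Z\subsetneq\bar X$ be a closed set outside which $\pi$ is finite and flat of degree $e$.

Let $\varphi\colon\bar C\to\bar X$ be a curve whose image is not contained in $Z$. Some cover $\bar C'\to\bar C$ of degree $e'\le e$ lifts to $\bar Y$. Pulling back $f\in G(\bar C,(\varphi^*D)_{\rm red})$ to $\bar C'$ shows that $e'\varphi_*\mathrm{div}f$ lies in $\pi_*U(\bar Y|\pi^*D)$. So $q\cdot e!$ kills the image of $U_C$.

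The remaining curves lie in the finitely many components of $Z$ that are not contained in $D$. The induction hypothesis applies to these components. ∎

We finish with two examples in characteristic $0$ in which $U$ has torsion.

**Example 8.1 (normality is needed).** Let $\bar X$ be $\mathbb P^1$ with $0$ and $1$ identified, and let $D=2[\infty]$. Summing coordinates gives $M(\mathbb P^1|2[\infty])=k$, and the identification kills the class $[1]-[0]$. So $U(\bar X|D)=k/\mathbb Z$.

**Example 8.2 (the statement fails over general fields).** Let $\bar X=\mathbb P^1\times\mathbb P^1$, let $E$ be the diagonal, and let $D=2E$. We claim that over any field $k$ of characteristic $0$,
$$U(\bar X|D)\cong k^3\oplus\big(\Omega^1_{k/\mathbb Z}/d\log k^\times\big).$$

Since $X$ is a Zariski-locally trivial $\mathbb A^1$-bundle over $\mathbb P^1$, we have $H_0^S(X)=\mathbb Z$, so $U=M$. Theorem 1.1 of [BKS] holds over any field and also for the Zariski topology. It identifies $M$ with the cokernel of
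$$\mathrm{Pic}(\bar X)\otimes k^\times=H^1(\bar X,\mathcal K_2)\to H^1(D,\mathcal K_2).$$

The first projection splits $\mathcal O_D$ as $\mathcal O_E\oplus I$, where $I=\Omega^1_{E/k}\cong\mathcal O(-2)$. By van der Kallen's theorem [vdK],
$$\mathcal K_{2,D}=\mathcal K_{2,E}\oplus(I\otimes\Omega^1_{E/\mathbb Z}),$$
where $\{1+i,u\}$ corresponds to $i\otimes d\log u$. Hence
$$H^1(D,\mathcal K_2)=k^\times\oplus H^1(E,\mathcal O(-4))\oplus\big(H^1(E,I)\otimes_k\Omega^1_{k/\mathbb Z}\big).$$

The subgroup $\mathcal O(1,0)\otimes k^\times$ maps isomorphically onto the first summand. The bundle $\mathcal O(-1,1)$ has transition function $y/x=1+(y-x)/x$ on $D$, which gives the generator $dx/x$ of $H^1(E,I)=k$. So $\mathcal O(-1,1)\otimes a$ maps to $\pm d\log a$ in the last summand. This proves the claim.

For $k=\mathbb Q(t)$, the class of $\frac1n\frac{dt}{t}$ has order exactly $n$, because every form $d\log a$ has integral residue at $t=0$.
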